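\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\NP}{{\sf NP}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\HSR}{$\cH$-\textsc{Square Root}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Algorithms for Graph Roots of Bounded Treewidth\\ without a $K_{3,t}$-Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph class $\cH$, the \HSR{} problem asks whether a given graph is the square of a member of $\cH$. Golovach, Heggernes, Kratsch, Lima and Paulusma solved it in polynomial time for outerplanar graphs and for graphs of pathwidth at most~$2$. We solve it in polynomial time for every class of bounded treewidth that excludes some $K_{3,t}$ as a minor, is closed under edge deletion and is definable in Counting Monadic Second-Order Logic. This covers the graphs of treewidth at most~$2$, the $k$-outerplanar graphs for every~$k$, and indeed every proper minor-closed subclass of the planar graphs. If some $K_{2,t}$ is excluded, then closure under edge deletion is not needed. Unless ${\sf P}=\NP$, the first result does not extend to $K_{4,t}$ and the second does not extend to $K_{3,t}$.
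\end{abstract}

\section{Introduction}\label{s-intro}

The \emph{square} $H^2$ of a graph $H$ arises from $H$ by joining all pairs of vertices at distance~$2$, and $H$ is then a \emph{square root} of $H^2$. Motwani and Sudan~\cite{MS94} showed that recognizing squares is \NP-complete. Much of the later work prescribes a class $\cH$ in which the root has to lie.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\HSR\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & a graph $G$.\\
\textit{Question:} & is $G=H^2$ for some $H\in\cH$?
\end{tabular}
\end{minipage}}
\end{center}

Polynomial-time algorithms are known for trees~\cite{LS95}, bipartite graphs~\cite{Lau06}, graphs of girth at least~$6$~\cite{FLLT12}, cactus graphs~\cite{GKPS18} and cactus-block graphs~\cite{Du19}, among other classes. For split graphs and chordal graphs the problem is \NP-complete~\cite{LC04}.

Our starting point is the paper of Golovach, Heggernes, Kratsch, Lima and Paulusma~\cite{GHKLP19}. They find outerplanar roots in $O(n^4)$ time and roots of pathwidth at most~$2$ in $O(n^6)$ time. They also handle those subclasses of the two classes that are closed under taking subgraphs and definable in Counting Monadic Second-Order Logic (CMSO). All these classes consist of graphs of treewidth at most~$2$, but the class of all graphs of treewidth at most~$2$ is not among them.

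The same paper asks whether every sparse class $\cH$ is tractable. Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM22} answered this negatively, using the graphs that become planar after the deletion of six vertices, and conjectured that the problem is \NP-complete for planar graphs too. On the positive side, the problem is fixed-parameter tractable in $k$ for roots that are $k$ edges away from a tree~\cite{CCGKP16} or $k$ vertices away from a graph of maximum degree at most~$1$~\cite{GLP20}. These results leave the following question.

\medskip
\noindent
{\it For which classes $\cH$ of bounded treewidth is \HSR{} tractable?}

\subsection*{Our Results}

We show that the value of the treewidth bound is immaterial as long as a suitable complete bipartite minor is excluded.

\begin{theorem}\label{thm:main}
Let $\cH$ be a CMSO-definable graph class of bounded treewidth. Suppose that, for some integer $t\geq 2$,
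\begin{itemize}
\item[(a)] no graph in $\cH$ has a $K_{3,t}$-minor and $\cH$ is closed under edge deletion, or
\item[(b)] no graph in $\cH$ has a $K_{2,t}$-minor.
\end{itemize}
Then \HSR{} can be solved in polynomial time, and a root in $\cH$ can be found in polynomial time if one exists.
\end{theorem}

The degree of the polynomial depends on $\cH$. Every minor-closed class has finitely many minimal forbidden minors~\cite{RS04} and is therefore CMSO-definable. If it omits a planar graph, then it has bounded treewidth~\cite{RS86}. Moreover, graphs of genus at most $g$ have no $K_{3,4g+3}$-minor by Euler's formula. Hence we obtain the following.

\begin{corollary}\label{cor:main}
\HSR{} is polynomial-time solvable if $\cH$ is
\begin{itemize}
\item[(i)] any minor-closed class of planar graphs other than the class of all planar graphs;
\item[(ii)] the class of graphs of genus at most $g$ and treewidth at most $k$, for any fixed $g$ and $k$;
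\item[(iii)] any CMSO-definable class of outerplanar graphs.
\end{itemize}
\end{corollary}

Item (i) includes both classes of~\cite{GHKLP19}, the graphs of treewidth at most~$2$, and the $k$-outerplanar graphs for each $k$. Item (iii) removes the closure hypothesis from the result of~\cite{GHKLP19} on subclasses of outerplanar graphs. It applies, for example, to maximal outerplanar graphs.

Our second theorem shows that the numbers $3$ and $2$ in Theorem~\ref{thm:main} cannot be increased.

\begin{theorem}\label{thm:hard}
\HSR{} is \NP-hard
\begin{itemize}
\item[(a)] for every class $\cH$ that contains all $K_{4,5}$-minor-free graphs with a feedback vertex set of size at most~$3$;
\item[(b)] for some CMSO-definable class $\cH$ of planar graphs of treewidth at most~$3$.
\end{itemize}
\end{theorem}

Part (a) applies to the minor-closed class of $K_{4,5}$-minor-free graphs of treewidth at most~$4$. So, assuming ${\sf P}\neq\NP$, consider the CMSO-definable classes of bounded treewidth that exclude a $K_{s,t}$-minor for some $t$. They are all tractable if and only if $s\leq 2$, and those closed under edge deletion are all tractable if and only if $s\leq 3$. Part (a) also gives hardness for roots with a feedback vertex set of size $3$; the parameterized complexity for roots with a small feedback vertex set was asked about in~\cite{GLP20}.

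Section~\ref{sec:idea} describes our approach and proves its logical ingredient. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:defs}

Graphs are finite and simple. For a vertex set $A$ of a graph $G$, we write $N_G(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N_G[A]=A\cup N_G(A)$. A vertex set is \emph{connected} if it induces a connected graph. We identify components with their vertex sets, and graphs on a common vertex set with their edge sets. A \emph{cover} of a set of edges is a vertex set meeting all of them.

\subsection{Square Roots}

We call a graph $H$ \emph{minimal} if $(H-e)^2\neq H^2$ for every edge $e$. If $\cH$ is closed under edge deletion, then a graph with a root in $\cH$ has a minimal root in $\cH$. The next observation is essentially in~\cite{GHKLP19}.

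\begin{lemma}\label{lem:min}
Let $xy$ be an edge that lies in a triangle of a minimal graph $H$. Then, after possibly exchanging $x$ and $y$, there is a vertex $w\in N_H(x)\setminus N_H[y]$ such that $x$ is the only common neighbour of $w$ and $y$.
\end{lemma}

\begin{proof}
Some two vertices are adjacent in $H^2$ but not in $(H-xy)^2$. Because of the triangle, they are not $x$ and $y$. So they are the ends of a path of length~$2$ through $xy$, and of no other path of length at most~$2$.
\end{proof}

\subsection{Logic}

CMSO extends first-order logic by quantification over sets and by predicates that test the size of a set modulo a constant. The sentence defining $\cH$ may quantify over vertex sets and edge sets. On graphs of treewidth at most $k$, edge sets can be simulated by vertex sets~\cite{Co03,CE12}, and having treewidth at most $k$ is expressible by forbidden minors. Hence we may assume that only vertices and vertex sets are quantified, and all formulas below are of this kind.

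A \emph{structure} is a finite set with some unary relations and some edge relations, the latter being symmetric and irreflexive. Two structures over the same vocabulary have the same \emph{$q$-type} if they satisfy the same sentences with quantifier rank and moduli at most $q$. A \emph{transduction} takes a fixed number of copies of each element of a structure and defines a new domain and new relations on these copies by fixed monadic second-order formulas. We use the following standard facts.

\begin{lemma}[see~\cite{CE12}]\label{lem:logic}
Fix a vocabulary and an integer $q$.
\begin{itemize}
\item[(i)] There are finitely many $q$-types, and each is defined by a CMSO sentence.
\item[(ii)] The $q$-type of a disjoint union is determined by the $q$-types of its parts. If relations are redefined by fixed quantifier-free formulas, then the new $q$-type is determined by the old one.
\item[(iii)] Every CMSO property of the output of a transduction is a CMSO property of its input.
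\end{itemize}
\end{lemma}

\subsection{Treewidth and Clique-Width}

We refer to~\cite{Bo98} for treewidth, denoted by $\tw$, and to~\cite{CE12} for clique-width. A graph $H$ with $\tw(H)\leq k$ has no subgraph $K_{k+1,k+1}$. Also, for each vertex set $C$ there is a set $B$ of at most $k+1$ vertices such that each component of $H-B$ contains at most $|C|/2$ vertices of $C$~\cite{Bo98}.

A set $A\subseteq V_G$ is \emph{$r$-simple} if there are at most $r$ distinct sets $N_G(a)\setminus A$ with $a\in A$. The \emph{size vector} of a tuple $\bar Y=(Y_1,\ldots,Y_m)$ of sets is $(|Y_1|,\ldots,|Y_m|)$.

\begin{lemma}\label{lem:cw}
Let $k$ be fixed.
\begin{itemize}
\item[(i)] There are a constant $r$ and a polynomial-time algorithm that, given $G$, either reports correctly that $G$ has no square root of treewidth at most $k$, or returns a rooted binary tree with leaf set $V_G$ in which the leaves below each node form an $r$-simple set.
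\item[(ii)] For each CMSO formula $\psi(\bar Y)$ there is a polynomial-time algorithm that, given a structure with two edge relations $G'$ and $F$, returns a list of tuples satisfying $\psi$. If $G'$ is an induced subgraph of $H^2$ and $F$ is a subgraph of $H$ for some $H$ with $\tw(H)\leq k$, then every size vector of a satisfying tuple is attained in the list.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I(G',F)$ be the graph obtained from $G'$ by adding, for each edge of $F$, a new vertex adjacent to its two ends. If $\tw(H)\leq k$, then the incidence graph of $H$ has bounded treewidth, and $I(H^2,H)$ is its image under a fixed transduction. Hence $I(H^2,H)$ and its induced subgraphs have clique-width at most some constant $c$~\cite{CE12}. These subgraphs include $H^2$ and the graph $I(G',F)$ in (ii). The algorithm of Oum and Seymour~\cite{OS06} runs in polynomial time and either certifies that a graph has clique-width greater than $c$ or returns an expression for it with at most $r=2^{3c+2}$ labels.

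For (i), run it on $G$ and take the tree formed by the union operations. For (ii), run it on $I(G',F)$, and return the empty list if it fails. Otherwise $\psi$ can be evaluated by a finite tree automaton on the expression, whose leaves are annotated with the unary relations, with a mark on the new vertices, and with $\bar Y$~\cite{CMR00,CE12}. As in~\cite{ALS91}, we proceed bottom-up and keep one partial assignment for each state and each size vector.
\end{proof}

\section{General Algorithmic Approach}\label{sec:idea}

The algorithms of~\cite{GHKLP19} identify the neighbours of the vertices of large degree in the root, delete edges of $G$ that are explained by these vertices, and arrive at a graph of bounded treewidth that contains the root. We also disregard such explained edges, but we do so for one cut of $G$ at a time, and we do not identify any neighbourhood in advance.

We work along the tree of Lemma~\ref{lem:cw}(i). For the set $A$ of leaves below a node, we compute a polynomial number of candidates for $H[A]$, where $H$ is the unknown root. The difficulty is that $H$ may have a large matching between $A$ and its complement. Its edges lie inside large cliques of $G$, so that $G$ does not reveal which vertices are matched. We will show that the edges across the cut combine pieces of the two sides in only two ways: a piece is attached to a connected part of another piece, or pieces are concatenated along bounded interfaces. For such assemblies, only the \emph{number} of pieces of each logical type matters. This combines two familiar ideas, the replacement of a piece by one of the same type (as in~\cite{BFLPST16}) and the counting of letters in the words of a language (as in~\cite{Pa66}).

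We now make this precise. Let $\Gamma$ be a graph, and call its components \emph{units}. Let $X$ be a set of new edges, each joining two different units. We say that $X$ is \emph{$\ell$-tame over $\Gamma$} if we can choose disjoint nonempty unions of units, called \emph{guests}, and for each guest a nonempty connected set of $\Gamma$ avoiding all guests, called its \emph{site}, such that the following hold.
\begin{itemize}
\item[(T1)] The edges of $X$ with an end in a given guest have their other end in its site, and they have a cover of size at most~$2$.
\item[(T2)] The guests can be divided into $\ell$ groups such that, within each group, the sites are pairwise disjoint and nonadjacent in $\Gamma$.
\item[(T3)] The units outside the guests, called \emph{hosts}, have an ordering $U_1,\ldots,U_p$ such that, for every $j$, the edges of $X$ between $U_1\cup\dots\cup U_j$ and $U_{j+1}\cup\dots\cup U_p$ have a cover of size at most~$\ell$.
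\end{itemize}

Now let $\fB$ be a structure with domain $W$, edge relations $G$ and $F$, and possibly some unary relations. A set $X$ of edges on $W$ is \emph{$\ell$-admissible for $\fB$} if there are a set $S\subseteq W$ with $|S|\leq\ell$ and at most $\ell$ cliques of $G$ such that $X-S$ is $\ell$-tame over $(G^\circ\cup F)-S$. Here $G^\circ$ is obtained from $G$ by deleting the edges inside each of the cliques.

A \emph{counting condition} consists of a CMSO formula $\psi(Y_1,\ldots,Y_m)$ and a set $\Pi\subseteq\mathbb{N}^m$ that is decidable in time polynomial in the sum of the entries. A \emph{witness} for it in a structure is a tuple $\bar Y$ that satisfies $\psi$ and has its size vector in $\Pi$.

\begin{lemma}\label{lem:assembly}
Let $\ell$ be an integer and let $\varphi$ be a CMSO sentence about edge relations $G,F,X$ and some unary relations. There is a counting condition that does not mention $X$ such that the following hold for every structure $\fB$.
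\begin{itemize}
\item[(i)] If $(\fB,X)\models\varphi$ for some $\ell$-admissible $X$, then $\fB$ has a witness.
\item[(ii)] From a witness in $\fB$ we can compute, in polynomial time, a set $X$ with $(\fB,X)\models\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that the set $X$ in (ii) is not required to be admissible.

\step{Removing $S$ and the cliques.}
The first sets of a witness specify the cliques, the individual vertices of $S$, and the neighbourhoods of these vertices in $G$, $F$ and $X$. The formula $\psi$ checks that the cliques are cliques of $G$, that the neighbourhoods in $G$ and $F$ are correct, and that the neighbourhoods prescribed for $X$ are those of a set $X_S$ of edges incident with $S$. Let $\fA$ be obtained from $\fB$ by adding these sets as unary relations, replacing $G$ by $G^\circ$, and deleting all edges incident with $S$. The old and the new relations are definable from each other without quantifiers. Hence there is a sentence $\varphi'$ such that $(\fA,X)\models\varphi'$ if and only if $X$ avoids $S$ and $(\fB,X\cup X_S)\models\varphi$.

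Let $\Gamma$ be the union of the edge relations of $\fA$. The vertices of $S$ are isolated in $\Gamma$ and can be appended to any ordering of hosts. So it suffices to prove the lemma for $\fA$, $\varphi'$ and sets $X$ that are $\ell$-tame over $\Gamma$. Fix $q$ such that $q$-types determine the truth of $\varphi'$; in this proof we call them simply types.

\step{Concatenating hosts.}
Let $w=2\ell+4^\ell$, and consider structures in which some elements carry a label from $\{1,\ldots,w\}$. An \emph{instruction} combines an old and a new structure as follows. It forms their disjoint union; for certain pairs $(\alpha,\beta)$ it adds to $X$ all edges between old elements labelled $\alpha$ and new elements labelled $\beta$; and it then relabels each of the two parts by a map from labels to labels. There are finitely many instructions, and by Lemma~\ref{lem:logic}(ii) each of them acts on types.

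Call a multiset of types \emph{good} if its members can be added one at a time to the empty structure, in a suitable order and with suitable instructions, so that the resulting type implies $\varphi'$. A multiset of $n$ types has polynomially many submultisets. So goodness can be decided, and the order and instructions found, in polynomial time, by computing the reachable types for each submultiset.

\step{The counting condition.}
The remaining sets of a witness specify the following.
\begin{enumerate}
\item A union $L$ of units and two subsets $L^1,L^2\subseteq L$. The other units are the hosts, and each of their elements receives a label from $\{1,\ldots,w\}$.
\item For $i=1,\ldots,\ell$, a set $R_i$ disjoint from $L$ and two subsets $R_i^1,R_i^2\subseteq R_i$. The components of $\Gamma[R_i]$ are the sites of group $i$.
\item For each unit in $L$, its type as an induced substructure of $(\fA,L^1,L^2)$.
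\item For each site a type, its \emph{request}, and for each host a type, its \emph{promise}.
\end{enumerate}
Each type in items 3 and 4 is recorded by marking exactly one element of the unit or site. Thus the multiplicities of all recorded types can be read from the size vector.

To \emph{attach} a structure with distinguished sets $L^1,L^2$ to a site $R$ of group $i$ means to add a disjoint copy of it, to put into $X$ all edges between its set $L^j$ and $R\cap R_i^j$ for $j=1,2$, and to forget $L^1$ and $L^2$. Fix one finite structure of each type that can be requested. The formula $\psi$ says that the sets are as described, and that each labelled host has its promised type once the fixed structure of the requested type is attached to each of its sites. The enlarged host is obtained by a transduction, which makes boundedly many copies of the marked element of each site. So $\psi$ exists by Lemma~\ref{lem:logic}.

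The set $\Pi$ expresses two requirements. First, the promises form a good multiset. Second, the units in $L$ can be distributed over the sites so that each site receives a nonempty collection whose disjoint union has the requested type. By Lemma~\ref{lem:logic}(ii) this depends only on the multiplicities. It is decided, and a distribution found, by serving the sites one after another and handing out one unit at a time. A state of this process consists of the multiset of remaining unit types, the multiset of remaining requests and the type of the current collection, so there are polynomially many states.

\step{Proof of (ii).}
Distribute the units in $L$ and attach each collection to its site. By Lemma~\ref{lem:logic}(ii), applied to one site at a time, using these collections in place of the fixed structures does not change the type of an enlarged host. So the enlarged hosts have the promised types. Combining them with the order and instructions given by goodness yields a structure $(\fA,X)$ that satisfies $\varphi'$.

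\step{Proof of (i).}
Let $X$ be $\ell$-tame with $(\fA,X)\models\varphi'$. By (T1), the edges between a guest and its site form at most two stars. Together with (T2), this lets us choose the sets in items 1 and 2 so that attaching the guests creates exactly these edges. Each site requests the type of its guest.

Classify the elements of a host $U_j$ by their $X$-neighbours in the other hosts. By (T3) the relevant edges have a cover of size at most $2\ell$, so there are at most $w$ classes, and we use them as labels. Similarly, $U_1\cup\dots\cup U_j$ has at most $w$ classes with respect to $X$-neighbours in the later hosts. Hence the edges of $X$ between hosts are created by adding the enlarged hosts in order, with instructions that make these latter classes the labels after step $j$. If each host promises the type of the substructure of $(\fA,X)$ on this labelled host and its guests, then we obtain a witness.
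\end{proof}

\section{Roots without a $K_{3,t}$-Minor}\label{sec:main}

In Section~\ref{sec:struct} we show that the edges of a root across a simple cut are admissible. The algorithm follows in Section~\ref{sec:alg}.

\subsection{Structural Lemmas}\label{sec:struct}

We first show that a few vertices of the root account for all edges of $G$ that leave a simple set.

\begin{lemma}\label{lem:hubs}
For all $k$ and $r$ there is an $s$ with the following property. If $G=H^2$, $\tw(H)\leq k$ and $A$ is $r$-simple in $G$, then there is a set $S$ of at most $s$ vertices such that the ends of every edge of $G-S$ with exactly one end in $A$ have a common $H$-neighbour in $S$.
\end{lemma}

\begin{proof}
A \emph{biclique} is a pair $(P,C)$ of disjoint nonempty sets that are completely joined in $G$. A set $S$ \emph{explains} it if any $a\in P\setminus S$ and $b\in C\setminus S$ have a common $H$-neighbour in $S$. The edges leaving $A$ form at most $r$ bicliques. So it suffices to prove the case $j=0$ of the following statement, which we establish for $j=k+1,k,\ldots,0$:
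\begin{quote}
there is a constant $c_j$ such that a biclique $(P,C)$ is explained by at most $c_j$ vertices whenever some set $D$ of $j$ vertices is, in $H$, completely joined to $P$ and has no edge to $C$.
\end{quote}
If $j=k+1$, then $|P|\leq k$, and we take $S=P$. Let $j\leq k$. If $|C|\leq 2k+2$, then we take $S=C$. Otherwise there is a set $B$ of at most $k+1$ vertices such that $C$ meets at least two components of $H-B$. Every $a\in P\setminus B$ is separated by $B$ from some $b\in C\setminus B$. As $ab\in E_G$, these two vertices have a common $H$-neighbour in $B$, and it is not in $D$.

Partition $P\setminus B$ and $C\setminus B$ according to $H$-neighbourhoods in $B$. A pair $(P',C')$ of classes whose neighbourhoods intersect is explained by $B$. For any other pair, the previous paragraph gives a vertex of $B\setminus D$ that is adjacent to all of $P'$ and to none of $C'$. We add it to $D$ and use induction. Thus we can take $c_j=2k+2+4^{k+1}c_{j+1}$.
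\end{proof}

For the rest of Section~\ref{sec:struct} we work in the following setting. We have $h\in\{1,2\}$, integers $s\geq1$ and $t\geq 2$, and a graph $H$ with no $K_{h+1,t}$-minor, which is minimal if $h=2$. We put $G=H^2$. We are given a set $S$ of at most $s$ vertices and a colouring of $V_H$ such that
\begin{equation}\tag{$*$}\label{eq:col}
\text{differently coloured vertices adjacent in $G-S$ have a common $H$-neighbour in $S$.}
\end{equation}
``Bounded'' means bounded by a function of $s$ and $t$.

Let $J=H-S$. The \emph{hubs} of a vertex or vertex set of $J$ are its $H$-neighbours in $S$. An edge of $G-S$ is \emph{visible} if its ends have no common hub. The ends of a visible edge have the same colour and are at distance at most~$2$ in $J$. An edge of $J$ is a \emph{link} if its ends have different colours. Let $\Gamma$ be the graph on $V_J$ formed by the visible edges and the edges of $J$ that are not links. Its units are monochromatic, and the links are exactly the edges of $J$ between different units. Our aim is to show that the links are tame over $\Gamma$.

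A \emph{joint} is a vertex of $J$ with at least $h$ hubs.

\begin{lemma}\label{lem:joint}
At least one end of every link is a joint. If $h=1$, then both ends are joints.
\end{lemma}

\begin{proof}
The ends of a link $xy$ have a common hub $u$ by \eqref{eq:col}, which settles the case $h=1$. Let $h=2$, and take $w$ as in Lemma~\ref{lem:min}. If $w\in S$, then $u$ and $w$ are two hubs of $x$. Otherwise $wy$ is visible, so $w$ has the colour of $y$, and $wx$ is a link. Then $w$ and $x$ have a common hub. It differs from $u$, because $u$ is not a common neighbour of $w$ and $y$.
\end{proof}

A \emph{cell} is a component of the graph obtained from $J$ by deleting all joints. By Lemma~\ref{lem:joint}, every cell lies in one unit. A cell $K$ is \emph{at} $x$ if $x\in N_J(K)$. The \emph{skeleton} $Q$ is the graph on the joints in which two joints are adjacent if they are adjacent in $J$ or some cell is at both of them. For a joint $x$, let $D(x)$ be the union of $N_Q[x]$ and all cells at $x$. This set is connected in $J$.

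We call a joint $x$ \emph{plain} if it has degree~$2$ in $Q$, lies in no triangle of $Q$, and $D(x)$ has exactly $h$ hubs. In that case all joints in $D(x)$ have the same hubs, and every cell at $x$ is at no more than one other joint. We call $x$ \emph{deep} if all joints in $N_Q[x]$ are plain. The next lemma is the only place where the excluded minor is used. Its leaf-counting argument is standard; compare~\cite{KW91}.

\begin{lemma}\label{lem:skeleton}
Let $d=ts^2$.
\begin{itemize}
\item[(i)] Every connected set of $Q$ has at most $d$ neighbours in $Q$, and every tree contained in $Q$ has at most $d$ vertices of degree at most~$1$.
\item[(ii)] Every component of $Q$ has a bounded number of joints that are not deep.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $C$ be connected in $Q$. The union of $C$ and the cells at its vertices is connected in $J$ and adjacent to every vertex of $N_Q(C)$. If $|N_Q(C)|>d$, then $t$ of these vertices have $h$ hubs in common, and contracting the union gives a $K_{h+1,t}$-minor. For a tree with at least three vertices, apply this bound to the set of its inner vertices. For smaller trees, use $d\geq 2$.

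(ii) Fix a component of $Q$. By (i) its maximum degree is at most $d$. So any $m$ of its joints include at least $m/(d^2+1)$ that are pairwise at distance at least~$3$; call such a set \emph{scattered}. The stars centred at a scattered set of joints of degree at least~$3$ are disjoint, so they extend to a spanning tree with at least as many leaves as there are stars. By (i), the number of joints of degree at least~$3$ is therefore bounded. The number of joints of degree at most~$1$ is at most $d$, again by (i). A joint of degree~$2$ in a triangle has a neighbour of degree at least~$3$, unless the component is this triangle.

Finally, the sets $D(x)$ for $x$ in a scattered set are disjoint and connected in $J$. Fewer than $t$ of them can have the same $h+1$ vertices among their hubs. Hence the number of joints that are not plain is bounded, and so is the number of their neighbours.
\end{proof}

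We say that a unit $U$ \emph{jumps} a vertex $x\in V_J\setminus U$ if two $J$-neighbours $b,b'\in U$ of $x$ are joined by a visible edge. Then $xb$ and $xb'$ are links. By \eqref{eq:col}, $x$ shares a hub with $b$ and a hub with $b'$, and these hubs are distinct. So a jumped vertex is a joint with at least two hubs, and it is incident with a link. Let $\hat U$ consist of $U$ and the vertices that $U$ jumps. Every edge of $\Gamma[U]$ can be replaced by a path of length at most~$2$ in $J[\hat U]$. Hence \emph{$\hat U$ is connected in $J$}.

\begin{lemma}\label{lem:local}
Let $h=2$.
\begin{itemize}
\item[(i)] If two plain joints are adjacent in $J$, then one of them is incident with no link.
\item[(ii)] If a unit $U$ jumps a plain joint $x$, then the vertices of $N_J(x)$ that are not joints form a connected set of $\Gamma$, and all cells at $x$ lie in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
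(i) Let $x$ and $y$ be the two joints. They have the same two hubs $u$ and $v$, so we can take $w$ as in Lemma~\ref{lem:min}, and $w\notin S$. The vertex $w$ lies in $D(x)$ and is adjacent to neither $u$ nor $v$, so it has no hub at all. Hence every other vertex of $N_J[x]$ is joined to $w$ by a visible edge, and $N_J[x]$ is monochromatic.

(ii) Let $bb'$ be the visible edge by which $U$ jumps $x$, and let $u$ and $v$ be the hubs of $D(x)$. We may assume that $u$ is the only hub of $b$ and $v$ is the only hub of $b'$. In particular, $b$ and $b'$ are not joints. Any other vertex of $N_J(x)$ that is not a joint misses $u$ or $v$, so it has a visible edge to $b$ or to $b'$.
\end{proof}

We can now choose the guests and their sites. If $h=1$, there are none. If $h=2$, we use the following three kinds, ignoring empty guests. A unit is \emph{joint-free} if it contains no joint.
\begin{itemize}
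\item[(G1)] For each plain joint $x$ that is jumped and is not adjacent in $J$ to another joint, the set $\{x\}$ is a guest with site $N_J(x)$.
\item[(G2)] For each joint $x$, the union of the joint-free units $U$ with $N_J(U)=\{x\}$ is a guest with site~$\{x\}$.
\item[(G3)] Let $x$ and $y$ be distinct plain joints of the same colour such that some cell of this colour is at both of them, and fix one such cell $K$. The union of the joint-free units $U$ with $N_J(U)=\{x,y\}$ is a guest with site $K\cup\{x,y\}$.
\end{itemize}

\begin{lemma}\label{lem:guests}
The guests are disjoint unions of units, the sites are connected in $\Gamma$ and avoid all guests, and {\rm(T1)} and {\rm(T2)} hold for the set of links and some bounded $\ell$.
\end{lemma}

\begin{proof}
Let $x$ be as in (G1), jumped by $U$, and let $U'$ be the unit containing $x$. By Lemma~\ref{lem:local}(ii), $N_J(x)$ is a connected subset of $U$ in $\Gamma$. It contains no joint, so it is disjoint from $\hat U'$. As $\hat U'$ is connected in $J$, we get $U'=\{x\}$. Thus all guests are unions of units, and each of these units is a single joint or is joint-free with at most two neighbours in $J$. Clearly the guests are disjoint, and the sites in (G2) and (G3) are connected too.

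Each site lies in a single unit, and we check that this unit is not part of a guest. In (G1), the unit $U$ contains all cells at $x$, so $N_J[U]$ contains the three joints of $N_Q[x]$. Hence $U$ is neither a single joint nor joint-free with at most two neighbours. As $U$ is the only unit adjacent to $x$, this also shows that $\{x\}$ is not the site of a nonempty guest (G2). In (G3), the unit of the site contains two joints.

Condition (T1) is immediate. For (T2), assign each site to the joint $x$ in its definition. The site is contained in $D(x)$, and at most $d+2$ sites are assigned to one joint. Suppose that sites assigned to $x$ and $x'$ intersect or are adjacent in $\Gamma$. Then $J$ has a walk from $x$ to $x'$ that contains at most five joints, so $x$ and $x'$ have distance at most~$4$ in $Q$. Thus each site conflicts with a bounded number of others, and we can form the groups greedily.
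\end{proof}

We call a joint \emph{settled} if every link incident with it has an end in a guest. For a unit $U$, let $Q_U$ be the subgraph of $Q$ on the joints of $\hat U$ in which two joints are adjacent if they are adjacent in $J$ or some cell contained in $U$ is at both of them. Since $\hat U$ is connected in $J$, the graph $Q_U$ is connected or empty. The next lemma says that a unit settles the deep joints through which it passes. This prevents two hosts from running alongside each other with many links between them.

\begin{lemma}\label{lem:settled}
If a deep joint $x$ has degree~$2$ in $Q_U$ for some unit $U$, then $x$ is settled.
\end{lemma}

\begin{proof}
Let $U$ be red. All three joints of $N_Q[x]$ are plain and lie in $\hat U$. If $h=1$, then plain joints are not jumped, so all three lie in $U$, and $x$ is incident with no link by Lemma~\ref{lem:joint}. So let $h=2$.

Assume first that $U$ jumps $x$. Then $x$ is not red and is incident with a link. If $x$ were adjacent in $J$ to a joint $y$, then $y$ would be incident with no link by Lemma~\ref{lem:local}(i). So $y$ would be neither red nor jumped, contrary to $y\in\hat U$. Hence $\{x\}$ is a guest (G1), and $x$ is settled.

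Assume now that $x\in U$, and consider a link incident with $x$. By Lemma~\ref{lem:local}(i), its other end lies in a cell $K$, which is not red. Let $U'$ be the unit containing $K$. We show that $U'$ is part of a guest.

\smallskip\noindent
{\it Case 1: $K$ is at a second joint $y$.}
By Lemma~\ref{lem:local}(ii), $U$ does not jump $y$, so $y\in U$. Both $x$ and $y$ are incident with links, so they are not adjacent in $J$ by Lemma~\ref{lem:local}(i). As $xy$ is an edge of $Q_U$, some red cell is at both $x$ and $y$. Thus there are cells of two colours at each of $x$ and $y$, and neither is jumped, by Lemma~\ref{lem:local}(ii). So $x,y\notin\hat U'$, and the connectivity of $\hat U'$ gives $U'=K$. Hence $U'$ is part of a guest (G3).

\smallskip\noindent
{\it Case 2: $N_J(K)=\{x\}$.}
If $U'$ does not jump $x$, then $U'=K$ is part of a guest (G2). Otherwise all cells at $x$ lie in $U'$. Then both edges $xy$ of $Q_U$ at $x$ are edges of $J$. By Lemma~\ref{lem:local}(i), each such $y$ is incident with no link. So $y$ is red, is not jumped, and is adjacent to no cell at $x$. It follows that $\hat U'$ consists of $x$ and cells whose only neighbour is $x$. Again $U'$ is part of a guest~(G2).
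\end{proof}

We are ready for the main lemma of this section.

\begin{lemma}\label{lem:admissible}
There is a bounded $\ell$ such that the following holds for every union $W$ of colour classes. If $F$ is the set of edges of $H[W]$ whose ends have the same colour, then the set of all other edges of $H[W]$ is $\ell$-admissible for the structure $(W;G[W],F)$.
\end{lemma}

\begin{proof}
We first show that the links are $\ell$-tame over $\Gamma$ for a bounded $\ell\geq s$. By Lemma~\ref{lem:guests}, only (T3) remains. The \emph{trace} of a unit $U$ is the set of joints in $N_J[U]$. A unit with empty trace is incident with no link and can be placed last, so we ignore such units.

We claim that every trace is connected in $Q$ and contains at most $c$ unsettled joints, for some bounded $c$. If $Q_U$ is empty, then $U$ is a cell and its trace is a clique of $Q$, which has at most $d+1$ vertices. Otherwise the trace contains the vertex set of $Q_U$, and each of its other vertices has a $Q$-neighbour in this set. By Lemma~\ref{lem:settled}, an unsettled joint of the trace lies outside $Q_U$, has degree at most~$1$ in $Q_U$, or is not deep. Lemma~\ref{lem:skeleton} bounds the number of joints of each kind, which proves the claim.

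Choose a root in each component of $Q$. The \emph{level} of a joint is the least number of unsettled joints, ends included, on a path in $Q$ from the root to it. Within a component, the joints of level at most $i$ form a connected or empty set. Every unsettled joint of level $i+1$, other than the root, is a neighbour of this set. By Lemma~\ref{lem:skeleton}(i), each level of a component has at most $d$ unsettled joints. By the claim, the levels within one trace differ by at most $c$.

Every unit lies in one component of $J$, and the joints of a component of $J$ form one component of $Q$. We list the hosts component by component, and within a component in nondecreasing order of the least level in their traces. Cut this list after a host whose least level is $i$. A link between an earlier and a later host lies in the current component. By Lemma~\ref{lem:joint} one of its ends is a joint. This joint is unsettled and belongs to the traces of both hosts, so its level is between $i$ and $i+c$. Hence these links have a cover of size at most $(c+1)d$, which proves (T3).

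Now consider $W$. We use the set $S\cap W$ and the cliques $N_H(u)\cap W$ for $u\in S$. The graph in the definition of admissibility is then $\Gamma[W\setminus S]$, which arises from $\Gamma$ by deleting whole units. Tameness survives such a deletion. Indeed, if the site of a guest is deleted, then the remaining units of this guest are incident with no remaining link, and we append them to the list of hosts.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ bound the treewidth of the graphs in $\cH$, and let $G$ be the input graph, with vertex set $V$ of size $n\geq1$. A \emph{solution} is a graph $H\in\cH$ with $H^2=G$; in case~(a) we also require $H$ to be minimal. If $G$ has a root in $\cH$, then it has a solution. Being a solution is a CMSO property of the structure $(V;G,H)$.

We apply Lemma~\ref{lem:cw}(i) and answer no if it fails. Otherwise we identify each node of the tree with the $r$-simple set of leaves below it.

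\step{Claim 1.}
{\it There is a constant $\ell$ such that the following hold for every solution $H$ and every node $A$ with children $A_1$ and $A_2$. The set of edges of $H$ between $A$ and $V\setminus A$ is $\ell$-admissible for $(V;G,H[A]\cup(H-A))$. The set of edges of $H$ between $A_1$ and $A_2$ is $\ell$-admissible for $(A;G[A],H[A_1]\cup H[A_2])$.}

\medskip\noindent
We use Lemma~\ref{lem:admissible}, with $h=2$ in case (a) and $h=1$ in case (b). For the first statement, the colour classes are $A$ and $V\setminus A$, the set $S$ is given by Lemma~\ref{lem:hubs}, and $W=V$. For the second, the colour classes are $A_1$, $A_2$ and $V\setminus A$, the set $S$ is the union of the sets that Lemma~\ref{lem:hubs} gives for $A_1$ and $A_2$, and $W=A$. This proves Claim~1.

\medskip
Let $\varphi_0$ be the sentence, with a unary relation for $A$, saying that every edge of $X$ has exactly one end in $A$ and that $F\cup X$ is a solution. Let $(\psi_0(Y_1,\ldots,Y_m),\Pi_0)$ be the counting condition that Lemma~\ref{lem:assembly} gives for $\varphi_0$ and $\ell$. Fix $q$ such that $q$-types determine the truth of $\psi_0$. These objects depend only on $\cH$.

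For each node $A$, fix a partition $\bar P=(P_1,\ldots,P_r)$ of $A$, with empty parts allowed, such that vertices in the same part have the same $G$-neighbours outside $A$. For a graph $F$ on $A$ and an $m$-tuple $\bar Y$ of subsets of $A$, consider the $q$-type of $(A;G[A],F,\bar P,\bar Y)$ together with the size vector of $\bar Y$. We call this pair a \emph{profile} of $F$. A graph can have many profiles, but there are only $O(n^m)$ profiles in all.

\step{Claim 2.}
{\it Let $H$ be a solution and let $A$ be an inner node. Then $H[A]$ has a profile $\sigma$ such that, for every graph $F$ on $A$ with profile $\sigma$, there is a solution $H'$ with $H'[A]=F$ and $H'-A=H-A$.}

\medskip\noindent
By Claim~1 and Lemma~\ref{lem:assembly}(i), the structure $(V;G,H[A]\cup(H-A),A)$ has a witness $\bar Y$ for $(\psi_0,\Pi_0)$. Let $\sigma$ be the profile given by the restriction of $\bar Y$ to $A$, and suppose that $F$ has the profile $\sigma$ through a tuple $\bar Y^*$. Replace $H[A]$ by $F$, and replace the part of $\bar Y$ inside $A$ by $\bar Y^*$. The size vector does not change. The only edges of the structure between $A$ and $V\setminus A$ are those of $G$, and they depend only on the part of $\bar P$ containing their end in $A$ and on their other end. So they can be restored without quantifiers once each vertex outside $A$ is labelled with the parts to which it is adjacent. By Lemma~\ref{lem:logic}(ii), $\psi_0$ remains true. Hence $(V;G,F\cup(H-A),A)$ has a witness, and Lemma~\ref{lem:assembly}(ii) provides $H'$. This proves Claim~2.

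\step{Claim 3.}
{\it Let $A$ have children $A_1$ and $A_2$. Given graphs $F_1$ on $A_1$ and $F_2$ on $A_2$, we can compute in polynomial time a list of pairs $(F,\sigma)$, where $F$ is a graph on $A$ with profile $\sigma$, such that the following holds. If $H$ is a solution with $H[A_1]=F_1$ and $H[A_2]=F_2$, then every profile of $H[A]$ occurs in the list.}

\medskip\noindent
For each of the finitely many $q$-types $\tau$, let $\varphi_\tau$ say that $(A;G[A],F_1\cup F_2\cup X,\bar P,\bar Y)$ has type~$\tau$. Here $F_1\cup F_2$ plays the role of the relation $F$, and $\bar P$ and $\bar Y$ are unary relations. Lemma~\ref{lem:assembly} gives a counting condition $(\psi_\tau(\bar Y'),\Pi_\tau)$ for $\varphi_\tau$ and $\ell$. We now regard both $\bar Y$ and $\bar Y'$ as free variables of $\psi_\tau$ and apply Lemma~\ref{lem:cw}(ii) to $(A;G[A],F_1\cup F_2,\bar P)$. For each returned tuple $(\bar Y,\bar Y')$ such that the size vector of $\bar Y'$ is in $\Pi_\tau$, we compute a set $X$ by Lemma~\ref{lem:assembly}(ii). We list $F_1\cup F_2\cup X$ with the profile formed by $\tau$ and the size vector of $\bar Y$.

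Let $H$ be as in the claim, and let $\bar Y$ give a profile of $H[A]$ with type $\tau$. By Claim~1 and Lemma~\ref{lem:assembly}(i), there is a witness $\bar Y'$ for this $\bar Y$. Since $F_1\cup F_2$ is a subgraph of $H$, Lemma~\ref{lem:cw}(ii) returns a tuple with the same size vector as $(\bar Y,\bar Y')$. So the profile is listed. This proves Claim~3.

\medskip
We compute a family $\cF_A$ of graphs on $A$ for every node $A$, from the leaves upwards. For a leaf, $\cF_A$ consists of the one-vertex graph. For an inner node we use the following rule.

\step{Merging two families.}
If $A$ has children $A_1$ and $A_2$, apply Claim~3 to all $F_1\in\cF_{A_1}$ and $F_2\in\cF_{A_2}$. For each profile that occurs in one of the lists, put one graph listed with it into~$\cF_A$.

\step{Claim 4.}
{\it For every node $A$ and every solution $H$ there is a solution $H'$ with $H'[A]\in\cF_A$ and $H'-A=H-A$.}

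\medskip\noindent
This is clear for leaves. Let $A$ have children $A_1$ and $A_2$. By induction we apply the claim first to $A_1$ and $H$, and then to $A_2$ and the resulting solution. The second application does not change the graph induced on $A_1$. So we obtain a solution $H^*$ with $H^*[A_1]\in\cF_{A_1}$, $H^*[A_2]\in\cF_{A_2}$ and $H^*-A=H-A$. Let $\sigma$ be the profile of $H^*[A]$ given by Claim~2. By Claim~3, some member of $\cF_A$ has the profile $\sigma$, and Claim~2 yields $H'$. This proves Claim~4.

\medskip
By Claim~4 for $A=V$, if there is a solution, then $\cF_V$ contains one. For each member of $\cF_V$ we test whether its square is $G$, whether its treewidth is at most $k$ and, by Courcelle's theorem (see~\cite{CE12}), whether it belongs to $\cH$. The tree has $2n-1$ nodes and each family has $O(n^m)$ members. Hence the whole algorithm runs in polynomial time.
\end{proof}

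\section{Hardness Results}\label{sec:hard}

Both reductions are from \textsc{3-Partition}. An instance consists of integers $n_1,\ldots,n_{3m}$ and $B$ with $B/4<n_i<B/2$ and $\sum_i n_i=mB$. The question is whether the \emph{items} $1,\ldots,3m$ can be distributed over $m$ \emph{bins} so that the numbers $n_i$ in each bin add up to $B$. Each bin then receives exactly three items. The problem is \NP-complete even if the numbers are given in unary~\cite{GJ79}. By doubling all numbers we may assume that $n_i\geq 2$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
We first construct a graph $H_0$. It has three \emph{hubs} $u,v,z$ and the following \emph{ordinary} vertices.
\begin{itemize}
\item For each bin $j$, a vertex $b_j$ adjacent to $v$, and $B$ vertices adjacent to $u$ and $z$, the \emph{slots} of bin~$j$.
\item For each item $i$, a vertex $x_i$ adjacent to $u$ and $v$, and $n_i$ \emph{triples} $(a,a',p)$ with edges $az$, $a'u$, $pz$ and $pa$.
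\end{itemize}
If $w$ is a hub or the vertex $p$ of a triple, then we add a path $w_1w_2w_3w$ with three new vertices. This is the \emph{tail} gadget of Motwani and Sudan~\cite{MS94}; tails at vertices of large degree are also used in~\cite{DLM22}. The graph $G$ is obtained from $H_0^2$ by adding
\begin{itemize}
\item the edges $aa'$, $ax_i$, $au$ and $a'z$ for each triple $(a,a',p)$ of item $i$;
\item the edges $yb_j$ and $yv$ for each slot $y$ of bin $j$;
\item all edges $b_ju$ and $x_iz$.
\end{itemize}
We show that a yes-instance gives a root of $G$ in $\cH$, and that for a no-instance $G$ has no root at all.

Suppose that the items are distributed as required. For each item $i$, placed in bin $j$ say, add the edge $x_ib_j$ to $H_0$. Give each triple $(a,a',p)$ of item $i$ its own slot $y$ of bin $j$, and add the edges $yx_i$, $ya$ and $ya'$. Every slot is used exactly once. Let $H$ be the resulting graph. Inspecting the neighbourhoods of $b_j$, $x_i$, $y$, $a$ and $a'$ shows that the new pairs at distance at most~$2$ are exactly those listed above. So $H^2=G$.

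The graph $H-\{u,v,z\}$ is a forest, and each of its trees contains at most four neighbours of $v$. Suppose that $H$ has a $K_{4,5}$-minor with branch sets $P_1,\ldots,P_4$ and $C_1,\ldots,C_5$. At least two sets $C_i$ avoid the hubs. As a forest has no cycle as a minor, at most one set $P_i$ avoids them. So we may assume that $P_1,P_2,P_3$ contain one hub each, with $v\in P_1$, and that $P_4,C_1,\ldots,C_5$ lie in one tree $T$. Each $C_i$ contains a neighbour of $v$ or is adjacent to a component of $H[P_1]-v$. Such a component lies in $T$ and contains a neighbour of $v$. It is adjacent to only one $C_i$, since otherwise it would close a cycle with $P_4$. So $T$ contains five neighbours of $v$, a contradiction. Hence $H\in\cH$.

Conversely, let $H$ be any root of $G$, and consider a tail $w_1w_2w_3w$. We have $N_G[w_1]=\{w_1,w_2,w_3\}$. If $w_1w_3\in E_H$, then $N_H(w_3)\subseteq\{w_1,w_2\}$, which is impossible because $w_3$ has a $G$-neighbour outside $N_G[w_1]\cup N_G[w_2]$. So $N_H(w_1)=\{w_2\}$. Now the sets $N_G[w_1]$, $N_G[w_2]$ and $N_G[w_3]$ determine, in turn, the $H$-neighbourhoods of $w_2$, $w_3$ and $w$. Thus all tail vertices, hubs and vertices $p$ have the same neighbours in $H$ as in $H_0$. In particular, if two ordinary vertices share no hub, then their common $H$-neighbours are ordinary.

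Let $(a,a',p)$ be a triple of item $i$. Every ordinary $H$-neighbour of $a$ lies in $N_G[p]$ and hence in $N_H(z)$. So neither $aa'$ nor $ax_i$ is an edge of $H$. A common $H$-neighbour of $a$ and $a'$ is an ordinary vertex of $N_H(z)\cap N_G(a')$ other than $a$, so it is a slot; choose one and call it $y(a)$. This slot is not adjacent in $H$ to the first vertex of another triple, as that vertex is not in $N_G(a')$. There are $mB$ triples and $mB$ slots. Hence $a\mapsto y(a)$ is a bijection, and $y(a)$ is the only slot in $N_H(a)$. A common $H$-neighbour of $a$ and $x_i$ is an ordinary vertex of $N_H(z)\cap N_G(v)$, so it is also a slot. Therefore $y(a)x_i\in E_H$. Moreover, $y(a)x_{i'}\notin E_H$ for $i'\neq i$, since $ax_{i'}\notin E_G$. We conclude that the sets of slots adjacent in $H$ to $x_1,\ldots,x_{3m}$ partition the slots and have sizes $n_1,\ldots,n_{3m}$.

Finally, let $y$ be a slot of bin $j$ with $yx_i\in E_H$. No vertex $b_{j'}$ is adjacent to $z$ in $G$, so none has an $H$-neighbour in $N_H(z)$. Hence $y$ and $b_j$ have an ordinary common $H$-neighbour outside $N_H(z)$, and it is not a vertex $b_{j'}$. It is not a vertex $a'$ either, since $a'b_j\notin E_G$. So it is $x_i$. Then all slots in $N_H(x_i)$ are adjacent to $b_j$ in $G$ and thus belong to bin $j$. Placing item $i$ in bin $j$ solves the instance of \textsc{3-Partition}.
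\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
A \emph{rail of size $r\geq 2$} at a vertex $u$ is a path $w_0w_1\ldots w_{4r-4}$ in which $w_j$ is adjacent to $u$ if and only if $j\not\equiv 2\pmod 4$. Its $r$ vertices $w_{4i}$ are \emph{pegs}, and its $r-1$ vertices $w_{4i+2}$ are \emph{gaps}. Let $\cH$ consist of the graphs $H$ with a vertex $u$ such that $H-u$ is nonempty and each of its components has the following form. It consists of one \emph{long} rail at $u$, three \emph{short} rails at $u$, and a perfect matching between the pegs of the long rail and the pegs of the short rails, in which consecutive pegs of a short rail are matched to consecutive pegs of the long rail. This class is CMSO-definable. Each component of $H-u$ is a subgraph of a ladder whose two sides are subdivided, so $H-u$ is outerplanar. Hence $H$ is planar and has treewidth at most~$3$.

All pegs and all their neighbours lie in $N_H[u]$, so deleting the matchings does not change $H^2$. On the other hand, $H^2$ determines the multiset of rail sizes. Indeed, $u$ is its only universal vertex, the gaps are its vertices of degree~$5$, and two gaps are consecutive on a rail if and only if they have a common neighbour in $H^2$ other than $u$.

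Given an instance of \textsc{3-Partition}, let $G$ be the square of the graph formed by a vertex $u$, $m$ rails of size $B$, and rails of sizes $n_1,\ldots,n_{3m}$. A solution of the instance tells us how to add matchings to obtain a root in $\cH$. Conversely, a root of $G$ in $\cH$ has $4m$ rails of these same sizes, and $m$ of them are long. A long rail has size greater than $3B/4$, and hence size $B$. So the short rails have sizes $n_1,\ldots,n_{3m}$ and are divided into triples with sum $B$.
\end{proof}

\section{Conclusions}\label{s-con}

We have determined for which $s$ the exclusion of a $K_{s,t}$-minor guarantees that \HSR{} is tractable for CMSO-definable classes of bounded treewidth, both with and without closure under edge deletion. Among the minor-closed classes of planar graphs, our algorithm misses only the class of all planar graphs, for which hardness is conjectured in~\cite{DLM22}.

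Two questions are not settled here. The first concerns the class of \emph{all} graphs of treewidth at most $k$. By Theorems~\ref{thm:main} and~\ref{thm:hard}, its squares can be recognized in polynomial time for $k\leq 2$, while recognition is \NP-complete for every $k\geq 4$. We have not been able to decide the case $k=3$. These graphs contain every $K_{3,t}$, and Lemma~\ref{lem:skeleton} fails for them.

The second concerns the running time. The degree of our polynomial depends on a number of logical types, so for the two classes of~\cite{GHKLP19} the algorithms given there remain much faster. Is finding a $k$-outerplanar root fixed-parameter tractable in $k$?

\begin{thebibliography}{99}\small

\bibitem{ALS91} S. Arnborg, J. Lagergren and D. Seese, Easy problems for tree-decomposable graphs, J. Algorithms 12 (1991), 308--340.

\bibitem{Bo98} H.~L. Bodlaender, A partial $k$-arboretum of graphs with bounded treewidth, Theoret. Comput. Sci. 209 (1998), 1--45.

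\bibitem{BFLPST16} H.~L. Bodlaender, F.~V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh and D.~M. Thilikos, (Meta) kernelization, J. ACM 63 (2016), Article 44.

\bibitem{CCGKP16} M. Cochefert, J.-F. Couturier, P.~A. Golovach, D. Kratsch and D. Paulusma, Parameterized algorithms for finding square roots, Algorithmica 74 (2016), 602--629.

\bibitem{Co03} B. Courcelle, The monadic second-order logic of graphs XIV: uniformly sparse graphs and edge set quantifications, Theoret. Comput. Sci. 299 (2003), 1--36.

\bibitem{CE12} B. Courcelle and J. Engelfriet, Graph Structure and Monadic Second-Order Logic, Cambridge University Press, 2012.

\bibitem{CMR00} B. Courcelle, J.~A. Makowsky and U. Rotics, Linear time solvable optimization problems on graphs of bounded clique-width, Theory Comput. Syst. 33 (2000), 125--150.

\bibitem{Du19} G. Ducoffe, Finding cut-vertices in the square roots of a graph, Discrete Appl. Math. 257 (2019), 158--174.

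\bibitem{DLM22} Z. Dvo\v{r}\'ak, A. Lahiri and B. Moore, Square roots of nearly planar graphs, arXiv:2205.12764, 2022.

\bibitem{FLLT12} B. Farzad, L.~C. Lau, V.~B. Le and N.~N. Tuy, Complexity of finding graph roots with girth conditions, Algorithmica 62 (2012), 38--53.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson, Computers and Intractability, Freeman, 1979.

\bibitem{GHKLP19} P.~A. Golovach, P. Heggernes, D. Kratsch, P.~T. Lima and D. Paulusma, Algorithms for outerplanar graph roots and graph roots of pathwidth at most 2, Algorithmica 81 (2019), 2795--2828; arXiv:1703.05102.

\bibitem{GKPS18} P.~A. Golovach, D. Kratsch, D. Paulusma and A. Stewart, Finding cactus roots in polynomial time, Theory Comput. Syst. 62 (2018), 1409--1426.

\bibitem{GLP20} P.~A. Golovach, P.~T. Lima and C. Papadopoulos, Graph square roots of small distance from degree one graphs, Proc. LATIN 2020; arXiv:2010.05733.

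\bibitem{KW91} D.~J. Kleitman and D.~B. West, Spanning trees with many leaves, SIAM J. Discrete Math. 4 (1991), 99--106.

\bibitem{Lau06} L.~C. Lau, Bipartite roots of graphs, ACM Trans. Algorithms 2 (2006), 178--208.

\bibitem{LC04} L.~C. Lau and D.~G. Corneil, Recognizing powers of proper interval, split, and chordal graphs, SIAM J. Discrete Math. 18 (2004), 83--102.

\bibitem{LS95} Y.-L. Lin and S. Skiena, Algorithms for square roots of graphs, SIAM J. Discrete Math. 8 (1995), 99--118.

\bibitem{MS94} R. Motwani and M. Sudan, Computing roots of graphs is hard, Discrete Appl. Math. 54 (1994), 81--88.

\bibitem{OS06} S. Oum and P. Seymour, Approximating clique-width and branch-width, J. Combin. Theory Ser. B 96 (2006), 514--528.

\bibitem{Pa66} R.~J. Parikh, On context-free languages, J. ACM 13 (1966), 570--581.

\bibitem{RS86} N. Robertson and P.~D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986), 92--114.

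\bibitem{RS04} N. Robertson and P.~D. Seymour, Graph minors. XX. Wagner's conjecture, J. Combin. Theory Ser. B 92 (2004), 325--357.

\end{thebibliography}

\end{document}
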